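\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\mb}{\mathbb}
\newcommand{\eps}{\varepsilon}
\newcommand{\co}{\operatorname{co}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sharp constants for robust aggregation in Hilbert and Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Independent estimators that are accurate with moderate probability can be merged into one that fails with exponentially small probability, at the price of a constant factor in the error. We study the smallest possible factor. In a Hilbert space of any dimension, we show that the best possible confidence is reached with the factor $2/\sqrt3$, and that no smaller factor suffices, even in the plane. The best dimension-free factor known before was $\sqrt2$, while the bound for the geometric median becomes infinite in this regime. The proof rests on a geometric fact: all balls that contain a majority of a given finite set have a common point once their radii are multiplied by $2/\sqrt3$. In general Banach spaces, we reduce the constant of the geometric median at least by half, and show that the new constant is sharp for infinitely many values of the fraction of outliers.
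\end{abstract}

\section{Introduction}

Suppose that $\hat\mu_1,\ldots,\hat\mu_k$ are independent estimators of an element $\mu$ of a Banach space, and that for some unknown $\eps>0$
\begin{equation}\label{eq:weak}
\Pr\bigl(\|\hat\mu_j-\mu\|>\eps\bigr)\le p<\tfrac12,\qquad j=1,\ldots,k.
\end{equation}
How much accuracy has to be given up in order to turn them into a single estimator whose probability of failure is as small as possible?

Minsker \cite[Theorem 3.1]{Minsker} proved that for $p<\alpha<1/2$ the geometric median $\hat\mu$ of these estimators satisfies
\begin{equation}\label{eq:minsker}
\Pr\bigl(\|\hat\mu-\mu\|>C_\alpha\eps\bigr)\le e^{-k\psi(\alpha;p)},\qquad
\psi(\alpha;p):=(1-\alpha)\log\frac{1-\alpha}{1-p}+\alpha\log\frac{\alpha}{p},
\end{equation}
where $C_\alpha=(1-\alpha)/\sqrt{1-2\alpha}$ in a Hilbert space and $C_\alpha=2(1-\alpha)/(1-2\alpha)$ in general. The exponent is largest as $\alpha\to1/2$, and there both constants diverge. The selection rule of Nemirovski and Yudin \cite{NY} reaches the exponent $\psi(1/2;p)$ with the constant $3$. Hsu and Sabato \cite{HS} isolated the deterministic problem behind such results, under the name ``robust distance approximation'', and gave upper and lower bounds for it. In particular, the center of the smallest ball containing a majority of the estimators achieves the constant $2$, and this is optimal for general metric spaces.

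The same geometric problem has recently appeared in work on Byzantine agreement. Cambus, Melnyk, Milentijevi\'c and Schmid \cite{CMMS} showed that in $\mb R^d$ the smallest enclosing balls of all majorities intersect after inflation by Jung's factor $\sqrt{2d/(d+1)}$. They noted that this is tight in the plane and is probably not tight in higher dimensions. They also obtained the factor $(1+\alpha)/(1-\alpha)$ for minimum-diameter averaging, by an argument that works in any norm. Milentijevi\'c and Schmid \cite{MS} proved that Euclidean balls, any $\beta$ of which meet, have a common point after inflation by $\sqrt{\beta/(\beta-1)}$. With $\beta=2$, this gives the constant $\sqrt2$ at the exponent $\psi(1/2;p)$, which is the best dimension-free result that we know of. An argument that uses only pairwise intersections cannot do better.

The purpose of this paper is to find the sharp constants. We prove the following.
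\begin{enumerate}
\item[(1)] In every Hilbert space there is an estimator, requiring no knowledge of $\eps$ or $p$, such that
\[
\Pr\Bigl(\|\hat\mu-\mu\|>\tfrac{2}{\sqrt3}\,\eps\Bigr)\le e^{-k\psi(1/2;p)}=\bigl(4p(1-p)\bigr)^{k/2}.
\]
No finite constant allows a larger exponent, and in dimension at least two no smaller constant allows this one.
\item[(2)] In a general Banach space, (\ref{eq:minsker}) holds for an explicit estimator with $C_\alpha$ replaced by
\begin{equation}\label{eq:L}
L_\alpha:=\min\Bigl\{\frac{1-\alpha}{1-2\alpha},\ 1+2\alpha\Bigr\}.
\end{equation}
For every $\alpha\in(0,1/2)$, this is smaller than all the constants for general norms listed above. The underlying deterministic inequality is sharp when $\alpha=1/N$, $N\ge3$, and when $\alpha=h/(2h+2)$, $h\ge1$.
\item[(3)] In a Hilbert space, any fixed constant larger than $2/\sqrt3$ can be achieved in time polynomial in $k$.
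\end{enumerate}
Section~\ref{sec:geom} contains the geometric results, and Section~\ref{sec:main} the deviation bounds and their optimality. Examples and computation are discussed in Sections~\ref{sec:ex} and~\ref{sec:num}.

\section{Balls containing a majority}\label{sec:geom}

As in \cite{Minsker}, $\mb X\ne\{0\}$ denotes a separable reflexive real Banach space, and we write $\mb H$ when it is a Hilbert space. The closed ball with center $z$ and radius $r$ is $B(z,r)$, and $\co$ stands for the convex hull.

Fix $x_1,\ldots,x_k\in\mb X$, always counted with multiplicity, and an integer $0\le m<k/2$. Let
\[
\rho_m(z):=\min_{I\subset\{1,\ldots,k\},\ |I|=k-m}\ \max_{j\in I}\|x_j-z\|
\]
be the smallest radius of a ball around $z$ that misses at most $m$ of the points.

\begin{definition}
A point $y\in\mb X$ is a \emph{$(C,m)$-center} of $x_1,\ldots,x_k$ if
\[
\|y-z\|\le C\rho_m(z)\qquad\text{for all }z\in\mb X.
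\]
\end{definition}

This is the requirement of robust distance approximation \cite{HS}. In these terms, Lemma~2.1 of \cite{Minsker} says that the geometric median is a $(C_\alpha,\lfloor\alpha k\rfloor)$-center. All our upper bounds follow from the next result.

\begin{theorem}\label{th:geom}
Let $0\le m<k/2$.
\begin{enumerate}
\item[(a)] Any $x_1,\ldots,x_k\in\mb H$ have a $(2/\sqrt3,m)$-center.
\item[(b)] Any $x_1,\ldots,x_k\in\mb X$ have an $(L_{m/k},m)$-center.
\end{enumerate}
\end{theorem}

Part (a) reduces to a statement about the sphere: the centers of open caps of angular radius $\pi/3$ that each carry more than half of a probability measure cannot surround the origin. We will use Gordan's theorem: given finitely many linear functionals on a finite-dimensional space, either they are all positive at some point, or some convex combination of them is identically zero.

\begin{lemma}\label{lem:sphere}
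Let $z_1,\ldots,z_N$ and $u_1,\ldots,u_M$ be unit vectors in a Euclidean space, and let $q_1,\ldots,q_M\ge0$ sum to one. If
\begin{equation}\label{eq:majority}
\sum_{j:\ \ip{z_i}{u_j}>1/2}q_j>\frac12\qquad\text{for every }i,
\end{equation}
then $0\notin\co(z_1,\ldots,z_N)$.
\end{lemma}

\begin{proof}
Suppose that the lemma fails. Among all counterexamples, in all dimensions and with any $M$, take one with the smallest $N$. Clearly $N\ge2$. Let $E:=\{(i,j):\ip{z_i}{u_j}>1/2\}$.

\smallskip
\emph{Step 1: reduction to $M\le N$.} Consider the linear program
\[
\text{minimize }\sum_jt_j\quad\text{subject to}\quad t\ge0,\qquad
\sum_{j:(i,j)\in E}t_j=\sum_{j:(i,j)\in E}q_j,\quad i=1,\ldots,N.
\]
It has $N$ equality constraints, so it has an optimal solution $t$ with at most $N$ non-zero coordinates. Since $q$ is feasible, $0<\sum_jt_j\le1$. Hence (\ref{eq:majority}) remains true when $q$ is replaced by $t/\sum_jt_j$. After deleting the indices with $t_j=0$, we have $M\le N$. By optimality of $t$, every remaining $j$ occurs in some pair of $E$.

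\smallskip
\emph{Step 2: an extremal configuration.} Keep $E$ and $q$ fixed, and let the vectors vary. Among all systems of unit vectors $z_i,u_j\in\mb R^{2N}$ with $0\in\co(z_1,\ldots,z_N)$, choose one that maximizes
\[
s:=\min_{(i,j)\in E}\ip{z_i}{u_j}.
\]
A maximizer exists by compactness. The original system spans at most $2N$ dimensions, so $s>1/2$, and the maximizer is again a counterexample. By the majority condition, for any $i,i'$ there is a $j$ with $(i,j),(i',j)\in E$. If $s$ were equal to $1$, all the $z_i$ would therefore coincide, which is impossible. Thus $1/2<s<1$.

Write $\sum_iw_iz_i=0$ with a probability vector $w$. By minimality of $N$, no proper subfamily of the $z_i$ has $0$ in its convex hull. Consequently all $w_i$ are positive, and
\begin{equation}\label{eq:relation}
\sum_ic_iz_i=0\quad\Longrightarrow\quad c\text{ is a multiple of }w.
\end{equation}
Indeed, otherwise adding a suitable multiple of $c$ to $w$ would give a non-zero relation with non-negative coefficients, one of which vanishes. So the $z_i$ are the vertices of a simplex that has $0$ in its interior relative to $V:=\operatorname{span}(z_1,\ldots,z_N)$.

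The orthogonal projection of $u_j$ onto $V$ is non-zero, because $j$ occurs in a pair of $E$. Replacing $u_j$ by its normalized projection does not decrease $\ip{z_i}{u_j}$ for $(i,j)\in E$. We may thus assume that all $u_j$ lie in $V$.

\smallskip
\emph{Step 3: first order conditions.} Let $E_0:=\{(i,j)\in E:\ip{z_i}{u_j}=s\}$. There are no vectors $\dot z_i\in V\cap z_i^\perp$ and $\dot u_j\in V\cap u_j^\perp$ such that
\[
\ip{\dot z_i}{u_j}+\ip{z_i}{\dot u_j}>0\qquad\text{for all }(i,j)\in E_0.
\]
Otherwise a small move in these directions, followed by normalization, would increase $s$ and keep $0$ inside the simplex. By Gordan's theorem, there are numbers $P_{ij}\ge0$, vanishing outside $E_0$ and summing to one, such that $\sum_jP_{ij}u_j$ is a multiple of $z_i$ for each $i$, and $\sum_iP_{ij}z_i$ is a multiple of $u_j$ for each $j$. Put $w_i':=\sum_jP_{ij}$ and $\pi_j:=\sum_iP_{ij}$. Taking inner products with $z_i$ and $u_j$ identifies the multiples:
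\[
\sum_jP_{ij}u_j=sw_i'z_i,\qquad \sum_iP_{ij}z_i=s\pi_ju_j.
\]
Summing these identities gives $\sum_iw_i'z_i=s\sum_j\pi_ju_j=s^2\sum_iw_i'z_i$. Since $s<1$, this vector is zero, and $w'=w$ by (\ref{eq:relation}).

From now on $E$ and $q$ play no role. Delete the indices $j$ with $\pi_j=0$, so that still $M\le N$, and define $N\times M$ matrices $A$ and $B$ by $a_{ij}:=P_{ij}/w_i$ and $b_{ij}:=P_{ij}/\pi_j$. The rows of $A$ and the columns of $B$ sum to one, and
\begin{equation}\label{eq:bary}
\sum_ja_{ij}u_j=sz_i,\qquad\sum_ib_{ij}z_i=su_j.
\end{equation}
The first identity can be written as $\sum_ja_{ij}(u_j-sz_i)=0$. Every vector $u_j-sz_i$ with $a_{ij}>0$ has the same length $\sqrt{1-s^2}>0$, so the triangle inequality gives $a_{ij}\le1-a_{ij}$. The second identity is treated in the same way. Hence
\begin{equation}\label{eq:half}
a_{ij}\le\tfrac12,\qquad b_{ij}\le\tfrac12\qquad\text{for all }i,j.
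\end{equation}

\smallskip
\emph{Step 4: the matrices are square.} By (\ref{eq:bary}), $\sum_{i'}(AB^T)_{ii'}z_{i'}=s^2z_i$. Thus each row of $AB^T-s^2I$ is a linear relation among the $z_i$ whose coefficients sum to $1-s^2$. By (\ref{eq:relation}),
\begin{equation}\label{eq:AB}
AB^T=s^2I+(1-s^2)\mathbf 1w^T,
\end{equation}
where $\mathbf 1$ is the vector of ones. This $N\times N$ matrix has the eigenvalues $1$ and $s^2$, so it is invertible. As $M\le N$, it follows that $M=N$ and that $A$ is invertible. Using $A\mathbf 1=\mathbf 1$ and $w^TA=\pi^T$, we obtain
\begin{equation}\label{eq:BA}
B^TA=A^{-1}(AB^T)A=s^2I+(1-s^2)\mathbf 1\pi^T.
\end{equation}

\smallskip
\emph{Step 5: conclusion.} Fix any $j$, and number the rows so that $a_{1j}\ge a_{2j}\ge\cdots\ge a_{Nj}$. The $(j,j)$ entry of (\ref{eq:BA}), together with $b_{1j}\le1/2$, gives
\[
s^2+(1-s^2)\pi_j=\sum_ib_{ij}a_{ij}\le b_{1j}a_{1j}+(1-b_{1j})a_{2j}\le\frac{a_{1j}+a_{2j}}2.
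\]
The $(1,2)$ entry of (\ref{eq:AB}) gives $a_{1j}b_{2j}\le(1-s^2)w_2$. Since $b_{2j}=a_{2j}w_2/\pi_j$, this means that $a_{1j}a_{2j}\le(1-s^2)\pi_j$. Combining the two inequalities and using (\ref{eq:half}),
\[
s^2\le\frac{a_{1j}+a_{2j}}2-a_{1j}a_{2j}
=\frac14-\Bigl(\frac12-a_{1j}\Bigr)\Bigl(\frac12-a_{2j}\Bigr)\le\frac14.
\]
This contradicts $s>1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:geom}]
(a) It is enough to find a point common to all the balls $B(c,2r/\sqrt3)$ with $c\in\mb H$ and $r>\rho_m(c)$. These balls are weakly compact, so we only need to consider finitely many pairs $(c_i,r_i)$. Let $y$ minimize $\max_i\|y-c_i\|/r_i$, and suppose that the minimal value $K$ exceeds $2/\sqrt3$.

For the indices $i$ with $\|y-c_i\|=Kr_i$, put $z_i:=(c_i-y)/(Kr_i)$. The convex hull of these unit vectors contains $0$. Otherwise some direction would have a positive inner product with all of them, and moving $y$ in that direction would decrease the maximum. Write $x_j-y=t_ju_j$ with $t_j\ge0$ and $\|u_j\|=1$. If $i$ is one of the indices above and $x_j\in B(c_i,r_i)$, then $t_j>0$ because $K>1$. Expanding $\|t_ju_j-Kr_iz_i\|^2\le r_i^2$ gives
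\[
\ip{z_i}{u_j}\ge\frac{t_j^2+(K^2-1)r_i^2}{2Kr_it_j}\ge\frac{\sqrt{K^2-1}}K>\frac12.
\]
For each such $i$, this holds for at least $k-m>k/2$ indices $j$, which contradicts Lemma~\ref{lem:sphere} with $q_j=1/k$.

(b) The proof, which gives the center explicitly, is in the Appendix.
\end{proof}

\begin{remark}
\begin{enumerate}
\item[(1)] The passage from balls to unit vectors is standard in results of Jung's type (see, e.g., \cite{MS}), and the estimate of the angle is the one used in \cite{Minsker}. Step~4 adapts the rank argument from the classical proofs of Fisher's inequality and of Ryser's theorem on symmetric designs \cite{Ryser}. It is Step~1 that has no counterpart for families of balls that merely intersect pairwise.
\item[(2)] The $(2/\sqrt3,m)$-centers form a closed convex set. To obtain a definite rule, one can take the element of this set nearest to the average of the $x_j$.
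\item[(3)] The MinMax-MEB rule of \cite{CMMS} minimizes the inflation factor over the smallest enclosing balls of all subsets of size $k-m$. By part (a), its factor is at most $2/\sqrt3$ in every dimension, so the planar case is already the worst one.
\end{enumerate}
\end{remark}

We turn to lower bounds. An \emph{$(N,h,R)$-configuration} consists of points $v_1,\ldots,v_N$ and $z_1,\ldots,z_N$ such that every ball $B(z_i,1)$ contains at least $N-h$ of the $v_j$, while $\max_i\|y-z_i\|\ge R$ for every point $y$ of the space. Simplex examples like the one in part (a) below were used in \cite[Section 7.3]{HS}.

\begin{lemma}\label{lem:config}
\begin{enumerate}
\item[(a)] If $N\ge3$ and $\dim\mb H\ge N-1$, then $\mb H$ contains an $(N,1,R)$-configuration with $R=(N-1)/\sqrt{N(N-2)}$.
\item[(b)] If $h\ge1$ and $N\ge2h+2$, then the space of vectors in $\mb R^N$ with zero sum of coordinates, equipped with the sup-norm, contains an $(N,h,R)$-configuration with $R=(N-1)/(N-h-1)$.
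\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let the $z_i$ be the vertices of a regular simplex with center $0$ and circumradius $R$, and put $v_j:=-z_j/(N-1)$. For $i\ne j$ we have $\|z_i-v_j\|^2=R^2(1-(N-1)^{-2})=1$. For any $y$, the average of $\|y-z_i\|^2$ over $i$ equals $R^2+\|y\|^2$.

(b) Put $g:=N-h-1$, so that $g\ge h+1$, and let $S_j:=\{j+1,\ldots,j+h\}$ modulo $N$. Let $z_i$ have the $i$th coordinate $(N-1)/g$ and all other coordinates $-1/g$. Let $v_j$ have the coordinates $-(N-h)/g$ on $S_j$ and $h/g$ elsewhere. If $i\notin S_j$, which for each $i$ happens for $N-h$ indices $j$, then every coordinate of $z_i-v_j$ equals $1$ or $-(h+1)/g$. Hence $\|z_i-v_j\|\le1$. Finally, any $y$ with zero sum has a non-positive coordinate, say the $i$th, and then $\|y-z_i\|\ge(N-1)/g$.
\end{proof}

\begin{corollary}\label{cor:sharp}
The constant in Theorem~\ref{th:geom}(a) cannot be decreased if $\dim\mb H\ge2$ and $k/3\le m<k/2$. The constant in Theorem~\ref{th:geom}(b) is the smallest one valid in all spaces $\mb X$ if $m/k=1/N$ with $N\ge3$, or $m/k=h/(2h+2)$ with $h\ge1$ and $k$ a multiple of $2h+2$.
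\end{corollary}

\begin{proof}
If $\rho_m(z_i)\le1$ for all the points $z_i$ of a configuration, then there is no $(C,m)$-center with $C<R$. For (a), use Lemma~\ref{lem:config}(a) with $N=3$, and distribute the $k$ points among $v_1,v_2,v_3$ with at most $m$ at each. For (b), use Lemma~\ref{lem:config}(b) and repeat each $v_j$ exactly $k/N$ times. Here $R=L_{h/N}$ both when $h=1$, $N\ge4$, and when $N=2h+2$. The fraction $1/3$ is obtained from the second family with $h=2$; for this fraction the assertion is made only for $k$ divisible by $6$.
\end{proof}

\section{Boosting the confidence with sharp constants}\label{sec:main}

We can now state the main result. Throughout, $W$ is a binomial random variable with parameters $k$ and $p$. Any choice of a center is allowed; if the choice is not measurable, the bounds hold for the outer probability.

\begin{theorem}\label{th:main}
Let $\hat\mu_1,\ldots,\hat\mu_k$ be independent estimators of $\mu$ that satisfy (\ref{eq:weak}) with $p>0$.
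\begin{enumerate}
\item[(a)] In a Hilbert space, let $\hat\mu$ be a $(2/\sqrt3,\lceil k/2\rceil-1)$-center of $\hat\mu_1,\ldots,\hat\mu_k$. Then
\begin{equation}\label{eq:main}
\Pr\Bigl(\|\hat\mu-\mu\|>\tfrac2{\sqrt3}\,\eps\Bigr)\le\Pr(W\ge k/2)\le e^{-k\psi(1/2;p)}.
\end{equation}
\item[(b)] In a general space $\mb X$, let $p<\alpha<1/2$ and let $\hat\mu$ be an $(L_\alpha,\lfloor\alpha k\rfloor)$-center of $\hat\mu_1,\ldots,\hat\mu_k$. Then
\[
\Pr\bigl(\|\hat\mu-\mu\|>L_\alpha\eps\bigr)\le\Pr(W>\alpha k)\le e^{-k\psi(\alpha;p)}.
\]
\end{enumerate}
Both estimators exist, and neither depends on $\eps$ or $p$.
\end{theorem}

\begin{proof}
Existence follows from Theorem~\ref{th:geom}, since $L_\alpha$ is increasing in $\alpha$. If $\hat\mu$ is a $(C,m)$-center and $\|\hat\mu-\mu\|>C\eps$, then $\rho_m(\mu)>\eps$. This means that more than $m$ of the events $\{\|\hat\mu_j-\mu\|>\eps\}$ occur. These events are independent and have probability at most $p$, so the number of those that occur is stochastically dominated by $W$. It remains to apply the Chernoff--Hoeffding bound $\Pr(W\ge\alpha k)\le e^{-k\psi(\alpha;p)}$, valid for $p<\alpha<1$ \cite{Hoeffding}.
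\end{proof}

\begin{remark}
This probabilistic step is the same as in \cite{Minsker}, and it accommodates outliers in the same way. If $l\le m$ of the estimators, with fixed indices, are arbitrary, then a $(C,m)$-center fails with probability at most $\Pr(W'>m-l)$, where $W'$ is binomial with parameters $k-l$ and $p$.
\end{remark}

Next we show that (\ref{eq:main}) cannot be improved, even by a rule that knows $\eps$ and $p$. Define
\[
\mathcal R_k(C,p):=\inf_T\,\sup\,\Pr\bigl(\|T(\hat\mu_1,\ldots,\hat\mu_k)-\mu\|>C\bigr).
\]
The infimum is over all maps $T:\mb X^k\to\mb X$. The supremum is over all $\mu\in\mb X$ and all i.i.d.\ estimators that take finitely many values and satisfy (\ref{eq:weak}) with $\eps=1$.

\begin{proposition}\label{prop:lower}
\begin{enumerate}
\item[(a)] For every $C<\infty$, we have $\mathcal R_k(C,p)\ge\Pr(W>k/2)$.
\item[(b)] If $\mb X$ contains an $(N,h,R)$-configuration, $C<R$ and $p<h/N<1/2$, then
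\[
\limsup_{k\to\infty}\Bigl(-\frac1k\log\mathcal R_k(C,p)\Bigr)\le\psi(h/N;p).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take two points at distance greater than $2C$. Let $\mu$ be one of them, and let each estimator equal $\mu$ with probability $1-p$ and the other point with probability $p$. On every outcome, $T$ fails for at least one of the two choices of $\mu$. The sum of the two failure probabilities is therefore at least
\[
\sum_{l=0}^k\binom kl\min\bigl\{p^l(1-p)^{k-l},\,p^{k-l}(1-p)^l\bigr\}\ge2\Pr(W>k/2).
\]

(b) Since $\mathcal R_k$ does not increase with $k$, we may assume that $N$ divides $k$. For each $i$, choose $N-h$ indices $j$ with $v_j\in B(z_i,1)$. Give each of them the probability $(1-p)/(N-h)$, and give each of the other $h$ indices the probability $p/h$. Drawing the estimators from $v_1,\ldots,v_N$ according to this law, we obtain (\ref{eq:weak}) with $\mu=z_i$ and $\eps=1$.

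Consider the sequences of $k$ indices in which every index occurs $k/N$ times. Their number is the largest multinomial coefficient, so it is at least $N^k(k+1)^{-N}$. Under each of the $N$ laws, every such sequence has probability $N^{-k}e^{-k\psi(h/N;p)}$. On every sequence, $T$ fails for at least one $i$. Hence $\mathcal R_k(C,p)\ge N^{-1}(k+1)^{-N}e^{-k\psi(h/N;p)}$.
\end{proof}

Theorem~\ref{th:main}(a), Proposition~\ref{prop:lower} and Lemma~\ref{lem:config}(a) with $N=3$ show that $2/\sqrt3$ is a threshold.

\begin{corollary}
Let $\mb X=\mb H$ with $\dim\mb H\ge2$. If $C\ge2/\sqrt3$, then for every odd $k$
\[
\mathcal R_k(C,p)=\Pr(W>k/2),
\]
and the estimator of Theorem~\ref{th:main}(a) attains this value for all such $C$ and all $p<1/2$ at once. If $C<2/\sqrt3$ and $p<1/3$, then no rule has an exponent larger than $\psi(1/3;p)$, which is strictly less than $\psi(1/2;p)$.
\end{corollary}

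Let us compare these results with (\ref{eq:minsker}). In a Hilbert space, $C_{1/3}=2/\sqrt3$. Thus (\ref{eq:main}) keeps the constant that the geometric median has at $\alpha=1/3$ and raises the exponent from $\psi(1/3;p)$ to $\psi(1/2;p)$. For $\alpha>1/3$ it improves both the constant and the exponent. We do not improve the Hilbert space constant for $\alpha<1/3$; at $\alpha=1/N$ it equals the number $R$ of Lemma~\ref{lem:config}(a), so there it is already sharp for the deterministic problem.

For general norms, the constants at the common exponent $\psi(\alpha;p)$ are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|cccc}
$\alpha$&$1/10$&$1/4$&$1/3$&$2/5$\\\hline
geometric median \cite{Minsker}&$9/4$&$3$&$4$&$6$\\
$\min\{2,(1+\alpha)/(1-\alpha)\}$, from \cite{HS,CMMS}&$11/9$&$5/3$&$2$&$2$\\
$L_\alpha$&$9/8$&$3/2$&$5/3$&$9/5$
\end{tabular}
\end{center}
By Corollary~\ref{cor:sharp}, no entry of the last row can be lowered in Theorem~\ref{th:geom}(b) for all $k$. Unlike the geometric median, the estimator of Theorem~\ref{th:main}(b) requires $\alpha$ to be chosen in advance.

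\section{Examples}\label{sec:ex}

Theorem~\ref{th:main} has the same hypothesis as (\ref{eq:minsker}), so it can be used with any estimators for which a weak bound is available. We give two illustrations.

\subsection{The mean of a Hilbert space-valued random variable}

Let $X_1,\ldots,X_n\in\mb H$ be i.i.d.\ with mean $\mu$ and covariance operator $\Sigma$, where $0<\tr(\Sigma)<\infty$. Put $p:=0.12$, $\psi_*:=\psi(1/2;p)=0.4309\ldots$ and, for $0<\delta<1$, $k:=\lceil\log(1/\delta)/\psi_*\rceil$. Let $\hat\mu$ be the estimator of Theorem~\ref{th:main}(a), applied to the averages $\hat\mu_j$ of $k$ disjoint groups of $\lfloor n/k\rfloor$ observations.

\begin{corollary}
If $n>2.4\log(1.6/\delta)$, then
\[
\Pr\Biggl(\|\hat\mu-\mu\|>5.1\sqrt{\tr(\Sigma)\frac{\log(1.6/\delta)}{n-2.4\log(1.6/\delta)}}\Biggr)\le\delta.
\]
\end{corollary}

\begin{proof}
We have $k\le\log(1.6/\delta)/\psi_*\le2.4\log(1.6/\delta)<n$ and $\mb E\|\hat\mu_j-\mu\|^2\le k\tr(\Sigma)/(n-k)$. By Chebyshev's inequality, (\ref{eq:weak}) holds with $\eps^2=k\tr(\Sigma)/(p(n-k))$. Now apply (\ref{eq:main}) and note that $2/\sqrt{3p\psi_*}<5.1$.
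\end{proof}

The corresponding leading constants in \cite[Remark 4.1]{Minsker} are $7.6$ for the geometric median and $13.2$ for the rule of Nemirovski and Yudin. This example only compares aggregation rules. Procedures designed specifically for the mean use more than (\ref{eq:weak}) and have a better dependence on $\Sigma$; see \cite{LM}.

\subsection{Misspecified models in an arbitrary norm}

Suppose that the independent estimators $\hat\mu_j\in\mb X$ concentrate around an approximation $\theta$ of $\mu$, in the sense that $\mb E\|\hat\mu_j-\theta\|\le b$ for all $j$, where $b>0$.

\begin{corollary}
For $0<\alpha<1/2$, the estimator of Theorem~\ref{th:main}(b) satisfies
\[
\Pr\bigl(\|\hat\mu-\mu\|>L_\alpha(\|\theta-\mu\|+e^2b/\alpha)\bigr)\le e^{-\alpha k}.
\]
\end{corollary}

\begin{proof}
Markov's inequality gives (\ref{eq:weak}) with $p=\alpha/e^2$ and $\eps=\|\theta-\mu\|+b/p$. Moreover, $\psi(\alpha;p)\ge2\alpha+(1-\alpha)\log(1-\alpha)\ge\alpha$.
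\end{proof}

The approximation error is multiplied by $L_\alpha=1+\alpha+O(\alpha^2)$, whereas the factor provided by (\ref{eq:minsker}) for a general norm always exceeds $2$.

\section{Numerical evaluation of a center}\label{sec:num}

The proof of Theorem~\ref{th:geom}(a) is not constructive. However, once a center is known to exist, it can be approximated by successive projections. Put $K:=2/\sqrt3$, fix $0<\eta\le1/2$, and let
\[
K_1:=K+2\eta,\qquad\lambda:=\frac{K_1^2}{K_1^2-1}\le4,\qquad\ell:=\lceil144/\eta^2\rceil.
\]
Let $\mathcal M$ be the set of all averages of $\ell$ of the points $x_1,\ldots,x_k\in\mb H$, with repetitions allowed. Start from a point $y=x_j$ for which $\rho_m(x_j)$ is smallest. As long as there is a $v\in\mathcal M$ such that $z:=y+\lambda(v-y)$ satisfies
\begin{equation}\label{eq:test}
\|y-z\|>(K+\eta)\rho_m(z),
\end{equation}
replace $y$ by its projection onto $B(z,K\rho_m(z))$.

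\begin{proposition}
The procedure stops after at most $16/(3\eta^2)$ updates and returns a $(2/\sqrt3+2\eta,m)$-center. Given the inner products $\ip{x_i}{x_j}$ and $k\ge2$, it uses $k^{O(1/\eta^2)}$ arithmetic operations, comparisons and square roots.
\end{proposition}

\begin{proof}
Let $r_*:=\min_j\rho_m(x_j)$. If $r_*=0$, then $k-m$ of the points coincide with the starting point. It is then a $(1,m)$-center, and no update is made. Assume that $r_*>0$. Any $x_j\in B(z,\rho_m(z))$ has $\rho_m(x_j)\le2\rho_m(z)$, so $\rho_m(z)\ge r_*/2$ for all $z$.

Let $y_*$ be a $(K,m)$-center. Initially $\|y-y_*\|\le Kr_*$. Each update moves $y$ by more than $\eta r_*/2$, and it is a projection onto a convex set containing $y_*$. It therefore decreases $\|y-y_*\|^2$ by more than $\eta^2r_*^2/4$, and there are at most $4K^2/\eta^2$ updates. The operation count follows, since $|\mathcal M|\le k^\ell$ and all the points involved are linear combinations of the $x_j$.

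Translate the final point to $y=0$, and suppose that it is not a $(K_1,m)$-center. Then for some set $I$ of $k-m$ indices the function
\[
\Phi(z):=\max_{j\in I}\bigl(K_1^2\|x_j-z\|^2-\|z\|^2\bigr)
\]
takes a negative value. It is a maximum of strongly convex quadratic functions. At its minimizer $z_*$, some convex combination of the gradients $2K_1^2(z_*-x_j)-2z_*$ vanishes, so $z_*=\lambda v_*$ with $v_*\in\co(x_j:j\in I)$. Put $r:=\max_{j\in I}\|x_j-z_*\|$. Since $\Phi(z_*)<0$, we have $\|z_*\|>K_1r$.

We now use Maurey's sampling argument. A distribution on $\{x_j:j\in I\}$ with mean $v_*$ has variance at most $r^2$. Averaging $\ell$ independent draws from it shows that some $v\in\mathcal M$ satisfies $\|v-v_*\|\le r/\sqrt\ell$. For $z=\lambda v$ we get $\|z-z_*\|\le\eta r/3$, and hence, as $K+\eta\le2$,
\[
\|z\|>(K+5\eta/3)r\ge(K+\eta)(1+\eta/3)r\ge(K+\eta)\rho_m(z).
\]
So (\ref{eq:test}) holds, and the procedure could not have stopped.
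\end{proof}

In a general norm, the $(1+2m/k,m)$-center (\ref{eq:second}) is a weighted average of the $x_j$ whose weights are obtained by sorting their pairwise distances. The other construction, (\ref{eq:first}), requires a minimizer of $\rho_m$.

\section{Final remarks}

The sharp Hilbert space constant is now known for all $\alpha\in[1/3,1/2)$ and, in high enough dimension, for $\alpha=1/N$. Its constancy on $[1/3,1/2)$ suggests a question: is there an $(n/\sqrt{n^2-1},m)$-center whenever $m<k/n$, for every integer $n\ge2$? Theorem~\ref{th:geom}(a) is the case $n=2$. By Lemma~\ref{lem:config}(a), a positive answer would make the sharp dimension-free constant a step function of $\alpha$. We have not been able to extend Step~5 of Lemma~\ref{lem:sphere} to $n\ge3$.

For general norms, the sharp constant remains unknown outside the two sequences of values of $\alpha$ in Corollary~\ref{cor:sharp}. It would also be useful to have an algorithm for Hilbert spaces whose running time is polynomial in both $k$ and $1/\eta$, since the procedure of Section~\ref{sec:num} is not practical.

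\appendix
\section{Appendix: Proof of Theorem~\ref{th:geom}, part (b)}

Put $\alpha:=m/k$. We construct one center for each of the two terms in (\ref{eq:L}). In both constructions, $z\in\mb X$ is arbitrary, $r:=\rho_m(z)$, and $I$ is a set of $k-m$ indices with $\|x_j-z\|\le r$ for all $j\in I$.

\smallskip
\emph{The constant $(1-\alpha)/(1-2\alpha)$.} The function $\rho_m$ is the minimum of finitely many continuous, convex and coercive functions. Since $\mb X$ is reflexive, it attains its minimal value $r_0$ at some point $z_0$. Choose a set $I_0$ of $k-m$ indices with $x_j\in B(z_0,r_0)$ for $j\in I_0$, and define
\begin{equation}\label{eq:first}
y:=\frac1{k-2m}\Bigl(\sum_{j\in I_0}x_j-mz_0\Bigr).
\end{equation}
Pick $I'\subset I\cap I_0$ with $|I'|=k-2m$. Then $|I_0\setminus I'|=m$ and
\[
(k-2m)(y-z)=\sum_{j\in I'}(x_j-z)+\sum_{j\in I_0\setminus I'}(x_j-z_0).
\]
The norm of the right-hand side is at most $(k-2m)r+mr_0\le(k-m)r$. Hence $\|y-z\|\le\frac{1-\alpha}{1-2\alpha}r$.

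\smallskip
\emph{The constant $1+2\alpha$.} Let $d$ be the $(k-m)$th smallest of the numbers $\rho_m(x_1),\ldots,\rho_m(x_k)$. If $d=0$, then $k-m$ of the points coincide, and their common value is a $(1,m)$-center. Otherwise put $t_j:=\max\{\rho_m(x_j),d\}$ and
\begin{equation}\label{eq:second}
y:=\frac1S\sum_{j=1}^kt_j^{-2}x_j,\qquad S:=\sum_{j=1}^kt_j^{-2}.
\end{equation}
By rescaling, we may assume that $d=1$. Each of the $k-m$ indices $j\in I$ has $\rho_m(x_j)\le2r$. Therefore $1\le2r$, and $t_j\le2r$ for $j\in I$. For every $j$, the balls $B(x_j,t_j)$ and $B(z,r)$ both contain a majority of the points, so they meet and $\|x_j-z\|\le r+t_j$. Using this bound for $j\notin I$, we get
\begin{equation}\label{eq:app}
\|y-z\|\le r+\frac1S\sum_{j\notin I}\frac1{t_j}.
\end{equation}
Let $J$ be a set of $m$ indices outside of which $t_j=1$. The complement of $I$ also has $m$ elements, so exactly $|J\cap I|$ indices lie in neither $I$ nor $J$. Hence
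\[
\sum_{j\notin I}\frac1{t_j}=\sum_{j\in J\setminus I}\frac1{t_j}+|J\cap I|\le2r\sum_{j\in J}\frac1{t_j}.
\]
For $t\ge1$ and $\alpha\le1/2$ we have $1-\alpha+\alpha t^{-2}-t^{-1}=(1-t^{-1})(1-\alpha-\alpha t^{-1})\ge0$. Since $m(1-\alpha)=\alpha(k-m)$, it follows that
\[
\sum_{j\in J}\frac1{t_j}\le m(1-\alpha)+\alpha\sum_{j\in J}t_j^{-2}=\alpha S.
\]
Substituting the last two estimates in (\ref{eq:app}) gives $\|y-z\|\le(1+2\alpha)r$. \qed

\begin{thebibliography}{9}

\bibitem{CMMS}
M.~Cambus, D.~Melnyk, T.~Milentijevi\'c and S.~Schmid (2026).
Practical validity conditions for Byzantine-tolerant federated learning. arXiv:2605.15887.

\bibitem{Hoeffding}
W.~Hoeffding (1963).
Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} \textbf{58} 13--30.

\bibitem{HS}
D.~Hsu and S.~Sabato (2016).
Loss minimization and parameter estimation with heavy tails. \emph{J. Mach. Learn. Res.} \textbf{17} 1--40. arXiv:1307.1827.

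\bibitem{LM}
G.~Lugosi and S.~Mendelson (2019).
Sub-Gaussian estimators of the mean of a random vector. \emph{Ann. Statist.} \textbf{47} 783--794.

\bibitem{MS}
T.~Milentijevi\'c and S.~Schmid (2026).
Fast multidimensional approximate agreement with optimal resilience using ball validity. arXiv:2609.07599.

\bibitem{Minsker}
S.~Minsker (2015).
Geometric median and robust estimation in Banach spaces. \emph{Bernoulli} \textbf{21} 2308--2335. arXiv:1308.1334.

\bibitem{NY}
A.~Nemirovski and D.~Yudin (1983).
\emph{Problem Complexity and Method Efficiency in Optimization}. Wiley.

\bibitem{Ryser}
H.~J.~Ryser (1963).
\emph{Combinatorial Mathematics}. Carus Mathematical Monographs \textbf{14}. Mathematical Association of America.

\end{thebibliography}
\end{document}
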